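# Errorless Codes for Over-loaded Synchronous CDMA with the Minimum Distance of Orthogonal Codes

Claude

*Autonomous unpublished manuscript*

*Abstract:* We construct binary signature matrices with $m$ chips and

$$\tfrac12 m\log_2 m+\tfrac13 m\log_2\log_2 m-O(m)$$

users whose minimum Euclidean distance is exactly $2\sqrt m$. This is the distance of an orthogonal code and is the largest possible. The first term in the number of users, and the order of the second, are optimal even without a distance requirement. More generally, we determine the trade-off between load and tolerated noise up to the coefficient of its second term. In Gaussian noise, above an explicit signal-to-noise threshold, the codes have asymptotically the error probability of orthogonal signalling. A subclass with the same leading term can be decoded in polynomial time beyond half the minimum distance.

## I. Introduction

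In a synchronous CDMA system with $m$ chips and $\pm1$ signatures, changing the bit of one user moves the transmitted vector by $2\sqrt m$. No code can have a larger minimum distance, and Hadamard codes attain it with $n=m$ users. We say that a code attaining it has *full distance*.

For $n>m$, Pad, Marvasti, Alishahi and Akbari [1] introduced Codes for Over-loaded Wireless (COW) systems, in which distinct inputs have distinct outputs. Their main construction [1, Theorem 2] adds columns to a Kronecker product and, when iterated, reaches $n\sim\frac12m\log_3m$. It only guarantees a nonzero distance. They left open the study of the minimum distance and the decoding of highly loaded codes.

Without noise, this is the coin weighing problem of Erdős and Rényi [2]. Lindström [3] and Cantor and Mills [4] reached $n=\frac12m\log_2m-O(m)$; see [5, 6] for related multiuser codes. The best upper bound that we know is $n\le\frac m2\log_2(\pi n/8)+o(m)$, due to Cohen [7]. These constructions give no distance guarantee of order $\sqrt m$ at this load.

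Full distance has been obtained with random signatures, by Tse and Verdú [8] for constant $n/m$, and by Sedaghat, Müller and Marvasti [9] for $n/m$ of order $\log m$. A union bound over the $3^n$ input differences cannot go beyond $n\sim\frac12m\log_3m$, which is about 63% of the noiseless optimum. Coin weighing with erroneous answers is studied in [10], and approximate recovery under bounded noise in [11].

In this paper we show that the optimal leading term and full distance can be attained together. We also show that full distance does not change the coefficient of $m\log\log m$, whatever its value may be. We do not determine that coefficient; it lies between $1/3$ and $1/2$. The results are asymptotic and the constants are large.

Several ingredients are borrowed. The parity recursion is that of [4, 5], and protecting each of its levels separately resembles Construction D for lattices [12]. The coefficient $1/3$ comes from inserting Alexeev's sets with distinct subset sums [13] into Lindström's construction. The new step is to place three quarters of each signature's energy in a small subspace orthogonal to the recursion. This gives full distance at a cost of only $O(m)$ users.

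Section II defines the codes and gives the existence theorems. Upper bounds are in Section III. Gaussian noise is treated in Section IV and decoding in Section V. Section VI concludes, and the two longer proofs are in the appendices.

## II. Preliminaries – Channel Model

With perfect power control, the received vector is

$$Y=\mathbf CX+N,$$

where $\mathbf C\in\{1,-1\}^{m\times n}$, $X\in\{1,-1\}^n$ and $N$ is the noise. Half the difference of two inputs is a *ternary* vector $Z\in\{-1,0,1\}^n$. Thus $\mathbf C$ is COW exactly when $\mathbf CZ\ne0$ for every nonzero ternary $Z$.

We write $|Z|$ for the number of nonzero entries, $\|\cdot\|$ for the Euclidean norm, and $\mathbf 1$ for the all-one vector. The base of $\log$ is 2. The constants $c$, $k_0$, and those in $O(\cdot)$ are absolute.

### II.1 Codes for Wireless CDMA

*Definition*: Let $s\ge2$ be an integer. The matrix $\mathbf C$ is **$s$-COW** if

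$$\|\mathbf CZ\|^2\ge\tfrac23\,m\min(|Z|,s)\quad\text{for every ternary }Z.\tag{1}$$

Throughout the paper, $k=\log(m/s)$.

**Note 1** If $|Z|=1$, then $\|\mathbf CZ\|^2=m$. If $|Z|\ge2$, then (1) gives at least $4m/3$. Hence every $s$-COW matrix has full distance, and only single-user errors attain it. Moreover, noise of average power below $2s/3$ per chip causes fewer than $s$ bit errors under nearest-point decoding.

The following extension theorem takes the place of [1, Theorem 2]. It assumes nothing about the distance of the starting matrix.

**Theorem 1** Let $k\ge k_0$, and let $J$ be an integer for which $m_0=\lfloor m/2^{J+2}\rfloor$ satisfies $k\le m_0\le2^{k/4}$. If there is an $m_0\times n_0$ COW matrix $\mathbf C_0$, then there is an $m\times n$ $s$-COW matrix $\mathbf C$ with

$$\frac nm\ge\frac{n_0}{m_0}+\frac{k-\log m_0}2-c.$$

Furthermore, (1) holds with $\mathbf CZ+\tau\mathbf 1$ in place of $\mathbf CZ$, for every real $\tau$.

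The proof is in Appendix A.

To choose $\mathbf C_0$, let $f(l)$ be the least possible maximum of $l$ positive integers with distinct subset sums. Following the disproof of Erdős's conjecture on $f$ (see [14]), Alexeev [13] proved

$$f(l)=O(2^l/l^{1/3}).\tag{2}$$

We use this result as stated in [15, Section 1.2]. It is needed only for the terms with coefficient $1/3$.

**Lemma 1** For every $m_0\ge4$ there is an $m_0\times n_0$ COW matrix with

$$n_0/m_0\ge\tfrac12\log m_0+\tfrac13\log\log m_0-O(1).$$

*Proof*: We follow Lindström [3]. Identify each integer in $\{0,\dots,m_0-1\}$ with the set of positions of its binary ones. These sets index the rows, and the family is closed under taking subsets.

For each nonempty member $a$, choose a largest set $\mathcal A_a\subseteq\{1,\dots,2^{|a|-1}\}$ with distinct subset sums. By (2),

$$|\mathcal A_a|\ge|a|+\tfrac13\log|a|-O(1).$$

For each $w\in\mathcal A_a$, choose $w$ subsets of $a$ of even size. Column $(a,w)$ has entry $-1$ in row $x$ if $x\cap a$ is a chosen subset, and entry $1$ otherwise.

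Put $\lambda_a(V)=-\frac12\sum_{x\subseteq a}(-1)^{|x|}V_x$. On column $(a,w)$ this equals $w$. On column $(a',w')$ with $a'<a$ it vanishes, because toggling an element of $a\setminus a'$ pairs off the terms. For a nonzero ternary $Z$, take the largest $a$ occurring in its support. Then $\lambda_a(\mathbf C_0Z)=\sum_w wZ_{a,w}\ne0$, so the matrix is COW.

Let $r=\lceil\log m_0\rceil$. The binary digit of value $2^p$ is one in at least $(m_0-2^p)/2$ of the integers. Hence $\sum_a|a|\ge m_0r/2-m_0$. By Chebyshev's inequality, at most $4\cdot2^r/r\le8m_0/r$ of the sets have size below $r/4$. Hence $\sum_{a\ne\emptyset}\log|a|\ge m_0\log r-O(m_0)$. Summing the sizes of the $\mathcal A_a$ finishes the proof. ∎

**Theorem 2 (Main Theorem)** For all integers $m,s$ with $2\le s\le m/4$, there is an $m\times n$ $s$-COW matrix with

$$\frac nm\ge\frac12\log\frac ms+\frac13\log\log\frac ms-c.$$

In particular, full distance is attainable with $\frac12m\log m+\frac13m\log\log m-O(m)$ users.

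*Proof*: For bounded $k$, increase $c$ and use a single column. Otherwise take the least $J$ for which $m_0\le2^{k/4}$. Then $m_0\ge2^{k/4}/3\ge k$ and $\log\log m_0=\log k-O(1)$. Apply Theorem 1 to the matrix of Lemma 1. The last assertion is the case $s=2$. ∎

### II.2 Codes for Optical CDMA

**Corollary 1** For $m,n,s$ as in Theorem 2, there is $\mathbf D\in\{0,1\}^{m\times n}$ such that $\|\mathbf DZ\|^2\ge\frac m6\min(|Z|,s)$ for every ternary $Z$.

*Proof*: Replace each $-1$ in $\mathbf C$ by $0$. Then $2\mathbf DZ=\mathbf CZ+(\sum_iZ_i)\mathbf 1$, and the last assertion of Theorem 1 applies. ∎

## III. Upper Bounds for the Number of Users

**Theorem 3** If $2\le s\le m/4$, every $m\times n$ $s$-COW matrix satisfies

$$\frac nm\le\frac12\log\frac ms+\frac12\log\log\frac ms+O(1).$$

*Proof*: We may assume $\beta=n/m\ge1$. For uniform $X$, the mean of $\|\mathbf CX\|^2$ is $mn$. Thus at least $2^{n-1}$ inputs have $\|\mathbf CX\|\le\sqrt{2mn}$. Among them, a greedy choice gives at least $2^{n-1}(en/s)^{-s}$ inputs at mutual Hamming distance at least $s$.

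By (1), the open balls of radius $\sqrt{2ms/3}$ about their images are disjoint. Comparing volumes,

$$2^{n-1}(en/s)^{-s}\le(1+\sqrt{3n/s})^m\le(8n/s)^{m/2}.$$

Therefore

$$\beta\le1+2^{-k}\log(e\beta2^k)+\tfrac12\log(8\beta2^k).$$

This first gives $\beta=O(k)$. Substituting that bound on the right gives the theorem. ∎

We next compare full distance with the noiseless problem. Let $n_{\max}(m)$ and $n_{\max}(m,2)$ be the largest numbers of columns of COW and 2-COW matrices, and put

$$g(m)=\frac{n_{\max}(m)}m-\frac12\log m,\qquad g_2(m)=\frac{n_{\max}(m,2)}m-\frac12\log m.$$

The bound in [7] implies $g(m)\le\frac12\log\log m+O(1)$.

**Corollary 2** The ratios $g(m)/\log\log m$ and $g_2(m)/\log\log m$ have the same lower limit and the same upper limit, both in $[1/3,1/2]$. For infinitely many $m$,

$$n_{\max}(m,2)\ge n_{\max}(m)-O(m).$$

*Proof*: Clearly $g_2\le g$. Theorem 1 gives $g_2(m)\ge g(m_0)-O(1)$ for each admissible pair $(m,m_0)$. The choice in Theorem 2 has $\log\log m_0=\log\log m-O(1)$, so the lower limits agree.

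Conversely, every large $m_0$ is admissible for the integer $m\in[2m_0^4,4m_0^4)$ with $m/m_0$ a power of two. So the upper limits agree.

Now iterate this map from $m_0$ to $m$. After $l$ steps, $\log\log m=2l+O(1)$, and hence $g(m)\le l+O(1)$. Thus $g$ increases by at most 2 in infinitely many steps. After each such step, $g_2(m)\ge g(m)-O(1)$. ∎

## IV. Error Probability in Gaussian Noise

Let $N$ be Gaussian with covariance $\sigma^2\mathbf I$. Write $E=E_b/N_0=m/(2\sigma^2)$, and let $Q$ be the standard Gaussian tail function.

**Theorem 4** Let $\mathbf C$ be $s$-COW, with $n\ge3$ and $E\ge50\max(\ln n,\,m/s)$. For every input, the probability that maximum likelihood (ML) decoding makes any error is at most

$$(n+1)\,Q(\sqrt{2E}).$$

*Proof*: A competitor $X-2Z$ is at least as close to $Y$ as $X$ with probability $Q(\|\mathbf CZ\|/\sigma)$. This event requires $\|N\|\ge\|\mathbf CZ\|$.

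The competitors with $|Z|=1$ contribute $nQ(\sqrt{2E})$. Those with $2\le|Z|<s$ contribute at most

$$\sum_{w\ge2}n^we^{-2wE/3}\le2e^{-1.2E}.$$

All the others require $\|N\|^2\ge2ms/3$. The mean of $\exp(0.45\|N\|^2/\sigma^2)$ is $10^{m/2}$. Since $m\le sE/50$ and $s\ge2$, this event has probability at most

$$10^{m/2}e^{-0.6sE}\le e^{-1.15E}.$$

Finally, $3e^{-1.15E}\le e^{-E}/(4\sqrt E)\le Q(\sqrt{2E})$ for $E\ge50$. ∎

**Interpretation**: If $n$ users had orthogonal signatures of the same energy, their error probability would be $1-(1-Q(\sqrt{2E}))^n$. The ratio of our bound to this quantity tends to one as $n\to\infty$.

At load $\beta=n/m$, the Shannon limit is $E=(2^{2\beta}-1)/(2\beta)$. At the load of Theorem 2 this has order $2^kk^{-1/3}$. When $m/s\ge\ln n$, the threshold in Theorem 4 is therefore within a factor $O(k^{1/3})$ of the Shannon limit.

## V. Maximum Likelihood Decoding for a Class of the Codes

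**Theorem 5** For $k\ge k_0$ there is an $s$-COW matrix with

$$n/m\ge k/2-\log k-c$$

and a decoder using $m^{O(1)}$ arithmetic operations with the following property. If $Y=\mathbf CX+N$ and $\|N\|^2\le ms$, its output $\hat X\in\{1,-1\}^n$ satisfies

$$|\hat X-X|\le13\|N\|^2/m.$$

The algorithm and the proof are in Appendix B.

**Corollary 3** For fixed $s$, these codes have $(\frac12-o(1))m\log m$ users, and the exact ML decision can be found in polynomial time whenever $\|N\|^2\le ms$. The resulting decoder corrects every noise vector of norm below $\sqrt m$, which is half the minimum distance. It also satisfies the bound of Theorem 4.

*Proof*: Every ML solution $X^*$ has $\|Y-\mathbf CX^*\|^2\le ms$. Apply Theorem 5 to $X^*$, and search the Hamming ball of radius $13s$ about $\hat X$. The exceptional event $\|N\|^2>ms$ is contained in an event already counted in the proof of Theorem 4. ∎

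## VI. Conclusion

Over-loaded binary codes can have the minimum distance of orthogonal codes and asymptotically as many users as the best noiseless codes. With a loss in the second term, they can also be decoded in polynomial time.

We have not closed the gap between the coefficients $1/3$ and $1/2$. By Corollary 2, for $s=2$ this gap belongs to the noiseless problem. Our proof shows that a bound $f(l)=O(2^l/l^\alpha)$ would give the coefficient $\alpha$. Consequently, an upper bound below $1/2$ would rule out $f(l)=O(2^l/\sqrt l)$, which the lower bound in [15] does not do. Other remaining problems are a deterministic construction and fast decoding at the full load of Theorem 2.

## Appendix A

We prove Theorem 1 in five steps, assuming that $k$ is sufficiently large. We use a parameter $\gamma$, equal to $2^{-10}$ here and to $k^{-2}$ in Appendix B. All steps except Step 3 apply to both values. Put

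$$M=2^Jm_0,\qquad b=\lceil\log k\rceil,\qquad j_0=\lceil\log(2^8s/\gamma)\rceil.$$

Then $4M\le m\le4M(1+1/k)\le4.05M$, and

$$J-j_0=k-\log m_0-\log(1/\gamma)-O(1).\tag{3}$$

Counting outputs gives $2^{n_0}\le(n_0+1)^{m_0}$. Together with $m_0\le2^{k/4}$, this implies $n_0\le km_0$.

The *levels* are $j=j_0,\dots,J$. For level $j$, write $i=j-j_0+1$. Then $i\le k$, and $i\ge k/2$ at level $J$. Define

$$t_j=\frac{\gamma M}{i^3},\qquad \mu_j=2^{j-1}\quad(j<J),\qquad\mu_J=\frac{2^J}{n_0}.$$

We have

$$\mu_jt_j\ge16Ms.\tag{4}$$

For $j<J$, this follows from $2^i/i^3\ge1/4$. For $j=J$, the product is at least $Ms\,\gamma2^{k/2}/(5k^4)$.

For a binary word $u$, define the Walsh vector $h_u$ by

$$h_\emptyset=(1),\qquad h_{u0}=(h_u,h_u),\qquad h_{u1}=(h_u,-h_u).$$

For $j\le J$, divide the $M$ coordinates into consecutive *$j$-blocks* of length $2^j$. Write $h_u[B]$ for $h_u$ placed on a block $B$, with zeros elsewhere. If $u$ has length $j$, a vector has *type $u$* when it is a multiple of $h_u$ on each $j$-block.

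A vector of type $u$ also has the type of every prefix of $u$, and distinct words of equal length give orthogonal Walsh vectors. Hence:

**(O)** Vectors of types $u$ and $v$ are orthogonal unless one word is a prefix of the other.

Call a word of length $j$ *free* if its first $\min(j,b)$ letters are not all equal.

*Step 1: a matrix that detects differences involving many users.*

We define a $\pm1$ matrix $\mathbf S$ with $M$ rows, together with test vectors.

- At level $j<J$, take each $(j+1)$-block $B$, with first half $B'$, and each free word $u$ of length $j$. Include the column $\mathbf 1-\mathbf 1_{B'}+h_u[B']$. Its test vector is $h_{u0}[B]$.
- At level $J$, include the columns of $\mathbf C_0\otimes h_u$ for each free word $u$ of length $J$. The test vectors are $h_u[B_l]$, where $B_1,\dots,B_{m_0}$ are the $J$-blocks.

The numbers of columns are

$$n_j=\frac M2\left(1-2^{1-\min(j,b)}\right)\quad(j<J),\qquad n_J=\frac{Mn_0}{m_0}\left(1-2^{1-b}\right).\tag{5}$$

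In particular, $n_j\le2iM$ at every level. The tests of one level are mutually orthogonal. Let $\mathbf P_j$ be the orthogonal projection onto their span; then $\mathbf P_j\mathbf 1=0$. We write $Z_j$ for the part of $Z$ at level $j$.

Let $Z$ be an integer vector supported on levels at least $j$. If $j<J$, the test $h_{u0}[B]$ has inner product $2^j$ with its own column and zero with the other columns of level $j$. A column of a higher level is a signed Walsh vector on $B$, so its inner product is $0$ or $\pm2^{j+1}$. Therefore

$$2^{-j}\langle h_{u0}[B],\mathbf SZ\rangle\in Z_{B,u}+2\mathbb Z.\tag{6}$$

If $j=J$, let $Z_u$ be the part belonging to the word $u$. Then

$$2^{-J}\langle h_u[B_l],\mathbf SZ\rangle=(\mathbf C_0Z_u)_l.\tag{7}$$

Since $\mathbf C_0$ is COW, these identities give

$$\|\mathbf P_j\mathbf SZ\|^2\ge\mu_j|Z_j|\quad\text{for ternary $Z$ supported on levels}\ge j.\tag{8}$$

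We also claim that

$$\|\mathbf P_j\mathbf SZ\|\le4\sqrt{M|Z|/m_0}\quad\text{for ternary $Z$ supported on levels}<j.\tag{9}$$

Consider a level $p<j$. Its vectors $h_u[B']$ are orthogonal, so they contribute norm at most $2^{p/2}\sqrt{|Z|}$. Its vectors $\mathbf 1_{B'}$ have type $0^p$. If $p\ge b$, they are annihilated by $\mathbf P_j$, by (O). If $p<b$, at most $2^p$ columns share a block, so by Cauchy–Schwarz they contribute at most $2^p\sqrt{|Z|}$. Summing over $p$ gives

$$\left(2.5\cdot2^{J/2}+2^b\right)\sqrt{|Z|}\le4\cdot2^{J/2}\sqrt{|Z|},$$

which is (9).

*Step 2: a separate subspace for each level.*

Let $v_j$ consist of $b$ ones, then $\lfloor\log i\rfloor$ zeros, then the binary expansion of $i$. None of these words is a prefix of another. The length of $v_j$ is $\ell_j=b+2\lfloor\log i\rfloor+1\le J$. Put

$$\rho_j=M/2^{\ell_j}\ge\frac M{4ki^2}.$$

Given $\rho_j\times n_j$ sign matrices $\mathbf R_j$, let $\mathbf T$ have the columns of $\mathbf R_j\otimes h_{v_j}$ at level $j$. This is a $\pm1$ matrix of the same size as $\mathbf S$.

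By (O), its columns are orthogonal to $\mathbf 1$, to all columns of $\mathbf S$, and to all tests. Its different levels are orthogonal as well, so

$$\|\mathbf TZ\|^2=\sum_j\frac M{\rho_j}\|\mathbf R_jZ_j\|^2.\tag{10}$$

*Step 3: detecting differences involving few users.*

We show that each $\mathbf R_j$ can be chosen so that

$$\|\mathbf R_jz\|^2\ge0.9\rho_j\min(|z|,s)\quad\text{for all ternary $z$ with }|z|\le t_j.\tag{11}$$

Choose its entries independently and uniformly. If $|z|=w\ge1$, the entries of $\mathbf R_jz$ are independent copies of a sum $U$ of $w$ random signs.

Since $\mathbb EU^2=w$ and $\mathbb EU^4\le3w^2$, we have $\mathbb Ee^{-\theta U^2/w}\le e^{-\theta+3\theta^2/2}$ for $\theta\ge0$. Markov's inequality with $\theta=1/30$ gives

$$\Pr(\|\mathbf R_jz\|^2<0.9\rho_jw)\le e^{-\rho_j/600}.\tag{12}$$

Each value of $U$ has probability at most $w^{-1/2}$, and $\sum_{l\in\mathbb Z}e^{-l^2/s}\le3\sqrt s$. Hence also

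$$\Pr(\|\mathbf R_jz\|^2<\rho_js)\le\left(e\,\mathbb Ee^{-U^2/s}\right)^{\rho_j}\le\left(9\sqrt{s/w}\right)^{\rho_j}.\tag{13}$$

For $0<t\le2iM$, there are at most $(4eiM/t)^t$ ternary vectors of weight at most $t$. Split the weights at $w_1=m2^{-k/2}=s2^{k/2}$.

There are at most $\exp(O(km2^{-k/2}))$ vectors of weight at most $w_1$. Since $\rho_j\ge M/(4k^3)$, (12) shows that their total failure probability is below $1/4$.

For $w_1<w\le t_j$, the bound (13) is at most $2^{-k\rho_j/5}\le2^{-M/(20i^2)}$. The logarithm of the number of these vectors is at most

$$\frac{\gamma M}{i^3}\log\frac{4ei^4}\gamma\le\frac{18\gamma M}{i^2}\le\frac M{40i^2}.$$

Their total failure probability is also below $1/4$. This proves (11).

*Step 4: assembling the code.*

The matrix

$$\mathbf W=\begin{bmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{bmatrix}$$

satisfies $\mathbf W^{\mathrm T}\mathbf W=3\mathbf I$. All entries of $\mathbf I_4\otimes\mathbf S+\mathbf W\otimes\mathbf T$ are $\pm1$. Append $m-4M$ rows of ones to obtain $\mathbf C$.

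Split a ternary $Z$ into the corresponding four parts $Z^1,\dots,Z^4$. By Step 2,

$$\|\mathbf CZ+\tau\mathbf 1\|^2\ge\sum_{a=1}^4\left(\|\mathbf SZ^a+\tau\mathbf 1\|^2+3\|\mathbf TZ^a\|^2\right).$$

The function $\min(\cdot,s)$ is subadditive, and $2.7M\ge2m/3$. It therefore suffices to bound the summand for each part $z=Z^a$ below by $2.7M\min(|z|,s)$.

If $|z_j|\le t_j$ at all levels, this follows from (10) and (11). Otherwise let $j$ be the lowest level with $|z_j|>t_j$, and let $w$ be the weight of $z$ below that level.

If $w\ge s$, the lower levels alone give $3\|\mathbf Tz\|^2\ge2.7Ms$. If $w<s$, then (4), (8) and (9) give

$$\|\mathbf Sz+\tau\mathbf 1\|\ge\|\mathbf P_j\mathbf Sz\|\ge4\sqrt{Ms}-4\sqrt{Ms/m_0}\ge2\sqrt{Ms}.$$

This proves the distance assertion.

*Step 5: counting the users.*

Use (5), together with $2^b\ge k$, $J-j_0\le k$ and $n_0/m_0\le k$. We obtain

$$\frac n{4M}\ge\frac{n_0}{m_0}+\frac{J-j_0}2-4.$$

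The right side is at most $2k$, and $4M/m\ge1-1/k$. By (3),

$$\frac nm\ge\frac{n_0}{m_0}+\frac{k-\log m_0}2-\frac12\log\frac1\gamma-O(1).\tag{14}$$

Taking $\gamma=2^{-10}$ proves Theorem 1. ∎

## Appendix B

We prove Theorem 5. Use Appendix A with $\gamma=k^{-2}$ and with $m_0$ as in Theorem 2. Construct $\mathbf C_0$ as in Lemma 1, but with $\mathcal A_a=\{1,2,4,\dots,2^{|a|-1}\}$. Then $n_0/m_0\ge\frac12\log m_0-1$, and (14) gives the stated number of users.

A vector $x\in\{0,1\}^{n_0}$ can be recovered from $\mathbf C_0x$ in polynomial time. Process the indices $a$ in decreasing order, read the binary digits of $\lambda_a$, and subtract the corresponding columns.

In place of Step 3 we use the restricted isometry theorem [16]. There are absolute constants $K,c'>0$ with the following property. If $1\le t\le n'$ and $\rho\ge Kt\ln(en'/t)$, then with probability at least $1-2e^{-c'\rho}$ a $\rho\times n'$ matrix $\Phi$ with independent uniform entries $\pm\rho^{-1/2}$ satisfies

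$$0.9\|z\|^2\le\|\Phi z\|^2\le1.1\|z\|^2\quad\text{for all real $z$ with }|z|\le t.\tag{15}$$

For $t=3t_j$ we have $t\ln(en_j/t)=O(M\log k/(k^2i^3))=o(\rho_j)$. Thus we can choose every $\Phi_j=\mathbf R_j/\sqrt{\rho_j}$ to satisfy (15) with $t=3t_j$. This implies (11), so $\mathbf C$ is $s$-COW.

*Step 1: separating the observations.*

Put $x=(X+\mathbf 1)/2$. Form $(Y+\mathbf C\mathbf 1)/2$ and delete the appended rows, obtaining $V=(V^1,\dots,V^4)$. Also form

$$V'=\tfrac13(\mathbf W^{\mathrm T}\otimes\mathbf I)V.$$

Part $a$ of $V'$ is the sum of $\mathbf Tx^a$, a vector in the column space of $\mathbf S$, and noise. The total squared norm of this noise is at most $\|N\|^2/12$.

Project onto the vectors of type $v_j$, use the normalized $h_{v_j}[B]$ as coordinates, and divide by $\sqrt M$. This gives

$$y_j^a=\Phi_jx_j^a+\eta_j^a,\qquad\sum_{a,j}\|\eta_j^a\|^2\le\frac{\|N\|^2}{12M}.$$

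We decode the levels in increasing order and prove by induction that

$$|\hat x_j^a-x_j^a|\le36\|\eta_j^a\|^2.\tag{16}$$

The sum of these bounds is at most $3\|N\|^2/M\le13\|N\|^2/m\le13s$, as required. Fix $a$ and omit it from the notation.

*Step 2: a first estimate of level $j$.*

Subtract from $V$ the product of $\mathbf S$ with the estimates for the lower levels. By induction, these estimates contain at most $13s$ errors. Since $\mathbf P_j\mathbf T=0$, (9) shows that the disturbance seen by the tests of level $j$ has norm at most

$$\|N\|/2+4\sqrt{13Ms/m_0}\le2\sqrt{Ms}.$$

Round the test values in (6) or (7) to integers. For $j<J$, take their parities. For $j=J$, decode $\mathbf C_0$ separately for each word, returning an arbitrary binary vector if the data are invalid.

For $j<J$, each wrong rounding requires squared disturbance at least $2^{j-3}$ in the direction of its test. For $j=J$, each wrongly decoded word requires at least $2^{J-2}$ and affects at most $n_0$ bits. The resulting binary estimate $\tilde x$ therefore satisfies

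$$|\tilde x-x_j|\le16Ms/\mu_j\le t_j.$$

*Step 3: correcting the estimate.*

We use iterative hard thresholding [17]. Let $\Sigma$ be the set of binary vectors within Hamming distance $t_j$ of $\tilde x$. Start with $z_0=\tilde x$, and let $z_{l+1}$ be a nearest point of $\Sigma$ to

$$q=z_l+\Phi_j^{\mathrm T}(y_j-\Phi_jz_l).$$

Such a point is found by sorting the gains from flipping individual bits of $\tilde x$.

Put $d_l=z_l-x_j$. Since $x_j\in\Sigma$, we have $\|z_{l+1}-q\|\le\|x_j-q\|$. Expanding the squares,

$$\|d_{l+1}\|^2\le2\left\langle d_{l+1},(\mathbf I-\Phi_j^{\mathrm T}\Phi_j)d_l+\Phi_j^{\mathrm T}\eta_j\right\rangle.$$

The union of the supports of $d_l$ and $d_{l+1}$ has size at most $3t_j$. By (15),

$$\|d_{l+1}\|\le0.2\|d_l\|+2\sqrt{1.1}\,\|\eta_j\|.$$

As $\|d_0\|\le\sqrt m$, after $l=\lceil\log m\rceil$ iterations we have $\|d_l\|\le\frac12+3\|\eta_j\|$. Either $d_l=0$ or $\|d_l\|\ge1$, and in both cases $\|d_l\|\le6\|\eta_j\|$. Taking $\hat x_j=z_l$ proves (16). The decoder outputs $\hat X=2\hat x-\mathbf 1$, and every step uses polynomially many operations. ∎
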